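\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\pty}{\operatorname{par}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\title{Exact Distance Oracles for Planar Graphs with Many Failing Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact distance queries in a weighted directed planar graph from which $k$ vertices, named at query time, have been removed. We show that space close to linear is compatible with a query time that is \emph{polynomial} in $k$. For every fixed $\eps>0$ and every $k$, there is an oracle of size $O(n^{1+\eps})$ with query time $k^{O(1/\eps^2)}n^{o(1)}$. For every $k=n^{o(1)}$, there is an oracle of size $n^{1+o(1)}$ with query time $n^{o(1)}$, which is optimal up to subpolynomial factors. In comparison, the tradeoff of Charalampopoulos, Mozes and Tebeka uses space $n^{k+1+o(1)}/q^{2k}$ for query time $\tilde O(kq)$. Our bounds concern space and query time; our preprocessing is not polynomial.
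\end{abstract}

\section{Introduction}

A distance oracle stores a graph so that the distance between two vertices can be looked up quickly. In the fault-tolerant version, a query consists of vertices $u,v$ and a set $F$ of at most $k$ failed vertices, and asks for the $u$-to-$v$ distance in $G-F$. Failed arcs reduce to failed vertices by subdivision.

There are about $n^k$ failure sets, and a few failures can change almost every distance. The difficulty is to avoid an exponential dependence on $k$, in space or in time, without searching a large part of the graph at each query. We show how to do this in directed planar graphs with arbitrary real lengths.

\subsection{Related Work}

\paragraph{General Graphs.}
One or two failures can be handled with $\tilde O(n^2)$ space and $\tilde O(1)$ query time~\cite{DTCR,DP}. For $k$ edge failures in undirected graphs, Duan and Ren~\cite{DR} achieved space $O(kn^4)$ and query time $k^{O(k)}$, with $n^{\Theta(k)}$ preprocessing. Dey and Gupta~\cite{DG} reduced the space for integer lengths, again with query time exponential in $k$. The algebraic oracle of~\cite{BS} depends polynomially on $k$, but its query time is at least linear in $n$. Fast oracles for many failures are known when approximate answers suffice; see~\cite{HLRS}.

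\paragraph{Planar Graphs.}
Without failures, oracles based on Voronoi diagrams~\cite{CDW,GMWW,CGMW,LP} reach space $n^{1+o(1)}$ and query time $\log^{2+o(1)}n$, and can be built in almost linear time~\cite{MP}. Baswana, Lath and Mehta~\cite{BLM} gave a tradeoff for one failure. For one failure there are also distance labels~\cite{BCGMW}, and near-optimal structures for reachability~\cite{IKP} and approximate distances~\cite{BCGMW2}.

The work closest to ours is by Charalampopoulos, Mozes and Tebeka~\cite{CMT}. They gave an oracle of size $\tilde O(n)$ with query time $\tilde O(\sqrt{kn})$. Their main theorem is a tradeoff with space $n^{k+1+o(1)}/q^{2k}$ and query time $\tilde O(kq)$. If $k\to\infty$, polynomial space in this tradeoff forces $q\ge n^{1/2-o(1)}$.

\subsection{Our Results and Techniques}

Throughout, let
\[
\lambda=2^{\lceil \log^{2/3}n\cdot\log\log n\rceil}=n^{o(1)}\qquad\text{and}\qquad K=k\lambda .
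\]
We use a RAM that can add, subtract and compare lengths.

\begin{theorem}\label{thm:main}
Let $G$ be a directed planar graph with $n$ vertices, real arc lengths and no negative cycle. For all integers $1\le k\le n$ and $1\le m\le\log n$, there is a data structure of size $n^{1+O(1/m)}K^{O(m)}$ that, given $u$, $v$ and a set $F$ of at most $k$ vertices, reports the $u$-to-$v$ distance in $G-F$ deterministically in $K^{O(m)}$ time.
\end{theorem}

\begin{corollary}\label{cor:main}
There are exact oracles for $k$ failures with each of the following bounds.
\begin{enumerate}[(a)]
\item For fixed $\eps>0$ and every $k$: space $O(n^{1+\eps})$ and query time $k^{O(1/\eps^2)}n^{o(1)}$.
\item For every $k=n^{o(1)}$: space $n^{1+o(1)}$ and query time $n^{o(1)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take $m=\Theta(1/\eps)$. If $k\le n^{c\eps^2}$ for a small constant $c$, the space is $O(n^{1+\eps})$ and the query time is $k^{O(1/\eps)}n^{o(1)}$. For larger $k$, computing the distance from scratch is fast enough. For (b), take $m=\lceil\sqrt{\log n/\log K}\,\rceil$.
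\end{proof}

A query maintains a small vertex set $W\supseteq F\cup\{u,v\}$. It combines stored paths to get lower bounds on the distances between vertices of $W$. If the resulting $u$-to-$v$ walk contains no failed vertex, it is optimal. Otherwise the query adds some precomputed vertices, called \emph{hubs}, to $W$ and tries again.

The main step is to choose hubs so that few rounds are needed (Section~\ref{sec:hubs}). As in~\cite{DR}, the hubs are failure sets of other queries. The new ingredient is a crossing argument that lets one small hub set serve many pairs at once. It is related in spirit to Matou\v{s}ek's proof for separators in string graphs~\cite{Mat}.

To keep the space small, we move between scales by point location in Voronoi diagrams, following~\cite{CGMW,LP}. Section~\ref{sec:vor} makes point location tolerate many failures. It needs a test for which side of a replacement path a face lies on, and Section~\ref{sec:probe} provides one. Section~\ref{sec:oracle} assembles the oracle.

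\section{Preliminaries}\label{sec:prel}

We assume that $n$ is large. Using a price function, we make the lengths nonnegative. By adding very long arcs, we make the underlying graph a simple plane triangulation with both arcs of every edge present. An answer that uses an added arc is reported as $\infty$. Let $V$ be the vertex set, and let $M$ exceed $n^2$ times the total length of all arcs.

The length of a walk $\gamma$ is $|\gamma|$. A walk \emph{avoids} a set if none of its internal vertices is in the set, and \emph{misses} the set if none of its vertices is. We write $d_U(a,b,W)$ for the length of a shortest $a$-to-$b$ path in $G[U]$ that avoids $W$.

We use three known results.
\begin{itemize}
\item \emph{Cycle separators}~\cite{Mil}. Consider a 2-connected plane graph with $N$ vertices and faces of bounded length. Let the faces have nonnegative weights summing to $1$, none above $2/3$. Then some simple cycle of length $O(\sqrt N)$ has weight at most $2/3$ on each side.
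\item \emph{Sparse covers}~\cite{AP}. Every undirected graph with at most $n$ vertices has a family of clusters of diameter $O(\log n)$ such that each closed neighbourhood lies in a cluster and each vertex lies in $O(\log n)$ clusters.
\item \emph{Van Kampen--Hanani--Tutte}~\cite{vK,Tut}. Under any continuous map of $K_{3,3}$ to the plane, the images of some two vertex-disjoint edges meet.
\end{itemize}

\begin{lemma}\label{lem:bond}
Let $D$ be a connected planar graph of maximum degree at most $3$, and let $N=|E(D)|-|V(D)|+1$. Let its vertices have nonnegative weights summing to $1$, none above $1/10$. Then $V(D)$ splits into two connected sets, each of weight at least $1/10$, joined by $O(1+\sqrt N)$ edges.
\end{lemma}
\begin{proof}
Suppose that no bridge gives such a split. Direct each bridge towards its heavier side. All bridges then point towards one 2-edge-connected component $D'$, and each part hanging from $D'$ weighs less than $1/10$. So $D'$ is not a single vertex. By the degree bound it is 2-connected, and parts hang only from its vertices of degree two, at most one from each. Move the weight of each part to that vertex.

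If some path of degree-two vertices of $D'$ weighs at least $1/10$, a minimal one weighs at most $3/10$, and we split it off by cutting two edges. Otherwise contract each maximal such path to a vertex, leaving $O(N)$ vertices. Apply the cycle separator theorem to the dual of this graph, with its edges subdivided. A simple dual cycle is a cut with two connected sides.
\end{proof}

\paragraph{Pieces and cells.}
A \emph{piece} is a set of faces that is connected in the dual. Starting from all faces, split pieces by Lemma~\ref{lem:bond} with uniform weights. Split pieces with fewer than ten faces into any two connected parts. This gives a binary tree of height $h=O(\log n)$ whose leaves are single faces.

An edge is \emph{inner} to a piece $Q$ if both of its faces are in $Q$. The set $\inr(Q)$ consists of the vertices all of whose faces are in $Q$, and $\partial Q$ of those with faces both inside and outside $Q$. A vertex is interior to at most one piece of each depth.

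The faces outside $Q$ are a union of at most $h$ pieces, so they form at most $h$ dual components. Each component has a connected complement, and hence is bounded by a simple cycle. These are the \emph{boundary cycles} of $Q$; their vertices form $\partial Q$. It also follows that $V\setminus\inr(Q)$ has a spanning forest with at most $h$ trees and no edge inner to $Q$.

A piece is \emph{major} if it is a leaf or its depth is a multiple of $\lceil h/m\rceil$. The \emph{cells} of a non-leaf piece $Q$ are its maximal major proper descendants. Fix $\beta=n^{O(1/m)}$ that is at least $n^{1/m}$ and at least the number of cells of any piece. The \emph{terminals} of $Q$ are the vertices of $B_Q=\bigcup_X\partial X$, where $X$ ranges over its cells. No terminal is interior to a cell, and every other vertex of $\inr(Q)$ is. We have
\begin{equation}\label{eq:sum}
\sum_Q|B_Q|^2\le n\beta\log^{O(1)}n .
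\end{equation}
Indeed, let $b_P(X)$ count the boundary edges of $X$ created when its ancestor $P$ was split. Over the pieces $X$ of one depth, $\sum_Xb_P(X)=O(\sqrt{|P|})$. Hence $\sum_X|\partial X|^2\le h\sum_P\sum_X b_P(X)^2=O(nh^2)$. Summing over depths and applying Cauchy--Schwarz again gives~\eqref{eq:sum}.

\paragraph{Blocks and orders.}
Let $\sigma=2^{\lceil\log^{1/3}n\rceil}$ and $t=\lceil\log_\sigma n\rceil=O(\log^{2/3}n)$. Given a simple path $C$, split it recursively into $\sigma$ nearly equal vertex-disjoint subpaths, or into single vertices if it has fewer than $\sigma$. The resulting \emph{blocks} form a tree of height at most $t$, with root $C$. A cycle is treated as a path by dropping one edge.

A block is \emph{major} if it is a single vertex or its depth is a multiple of $\lceil t/m\rceil$. There are at most $\lambda\beta$ blocks from a major block down to the next major ones.

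An \emph{order} of $C$ is obtained by permuting the children of every block and reading the leaves from left to right. In a \emph{random} order these permutations are uniform and independent. The words ``precede'', ``earlier'' and ``later'' refer to the order, not to positions along $C$.

\paragraph{Regions.}
The \emph{cuts} $C_1,C_2,\dots$ of a non-leaf piece $Q$ are the boundary cycles of its first child. Suppose that each cut has an order. For a block $I$ of $C_j$, the set
\[
U_I=\inr(Q)\setminus\bigl(C_1\cup\dots\cup C_{j-1}\cup\{p\in C_j: p\text{ precedes }I\}\bigr)
\]
is a \emph{region} of $Q$. The definitions give three facts.
\begin{enumerate}[(R1)]
\item $U_{C_1}=\inr(Q)$, so $V$ is a region of the root. Every region of $Q$ contains the interior of every cell of $Q$.
\item $V\setminus U_I$ has a spanning forest with $O(h+\sigma t)\le\lambda$ trees and no edge inner to a cell of $Q$.
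\item A path in $\inr(Q)$ that misses all cuts of $Q$ lies in the interior of a child of $Q$.
\end{enumerate}
An \emph{$f$-path} of a region $U$ is a shortest path in $G[U]-F$ for some $F$ with $|F|\le f$. Subpaths of $f$-paths are $f$-paths.

\paragraph{Ties.}
We need a variant of the isolation lemma~\cite{MVV}. Fix $\tau=K^{O(1)}$ large enough, and a family $\mathcal U$ of $n^{O(1)}$ vertex sets. In our use, $\mathcal U$ consists of the sets $U_I$ and $U_I\setminus I$. A path is \emph{restricted} if it is shortest among the paths with the same ends and internal vertices in $U\setminus Y$, for some $U\in\mathcal U$ and $|Y|\le\tau$. We may assume:
\begin{quote}
(T) If two walks have equal length and each is a concatenation of at most $\tau$ restricted paths, then they use each arc equally often.
\end{quote}
In particular, the shortest paths in question are unique. To obtain (T), add to each length an infinitesimal multiple of an independent random positive integer with $\Theta(\tau^2\log n)$ bits. Fix the ends and the sets $U,Y$ of at most $2\tau$ paths, one arc, and the integers on all other arcs. Each path uses the chosen arc when its integer is below some threshold, and does not use it above. Between thresholds, the difference of the two lengths is linear, with slope equal to the difference of the multiplicities. So only $O(\tau)$ values are bad, and a union bound gives (T) with high probability. Storing and adding these integers costs a factor $K^{O(1)}$.

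In Sections~\ref{sec:hubs}--\ref{sec:vor}, $f\ge1$ is a parameter and $L=f\lambda$.

\section{Few Hubs for Many Failures}\label{sec:hubs}

Fix a subgraph $J$ of $G$, a simple path $C$ in $G$, and a set $A\subseteq V$. All walks in this section lie in $J$. A \emph{scenario} is a pair $(F,\phi)$ with $|F|\le f$, where $\phi$ is a finite-valued function on $V$ and $\phi(b)-\phi(a)$ is at most the length of $(a,b)$ for every arc $(a,b)$ of $J-F$. Fix a set of $n^{O(f)}$ scenarios.

A walk $\gamma$ from $a$ to $b$ is \emph{violating} for $(F,\phi)$ if $a,b\notin F$ and $\phi(a)+|\gamma|<\phi(b)$. Such a walk must pass through $F$. We want to intercept violating walks by vertices that were chosen in advance for their endpoints.

A \emph{guard} is a triple $(T,I,H)$, where $T\subseteq A$, $I$ is a block of $C$, and $H\subseteq V$ is its set of hubs. It \emph{watches} the pairs in $T\times I$. Given a scenario and an order of $C$, a set of guards is a \emph{cover} if the following holds. Every violating walk from $a\in A$ to $p\in C$ that avoids the vertices preceding $p$ has an internal vertex that is a hub of a guard in the set watching $(a,p)$.

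\begin{lemma}\label{lem:guards}
There is a family of guards, independent of the order, with the following properties.
\begin{enumerate}[(i)]
\item Each guard has $L^{O(1)}$ hubs, and each pair is watched by $\lambda^{O(1)}$ guards.
\item For every scenario and order, the family contains a cover. For a fixed scenario and a random order, the expected size of this cover is $L^{O(1)}$.
\end{enumerate}
\end{lemma}

Reversing all arcs and negating $\phi$ gives the same statement for walks from $C$ to $A$.

\subsection{A Crossing Argument}

A \emph{type} is a scenario $(F,\phi)$ together with two \emph{special} vertices $x,x'\in F$, possibly equal. A \emph{stem} of this type is a walk from a vertex $a\notin F$ to $x'$ whose first vertex in $F$ is $x$. Its \emph{head} is the part up to that first visit. A \emph{tail} is a walk from $x'$ to a vertex $b\notin F$ that does not return to $F$. Every violating walk is a stem followed by a tail of some type. Conversely, a stem and a tail of the same type form a violating walk exactly when
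\begin{equation}\label{eq:split}
\phi(a)+|\text{stem}|<\phi(b)-|\text{tail}| .
\end{equation}

A \emph{class} is either a vertex of $C$ or a cyclically ordered triple of disjoint blocks. A \emph{spider} consists of a stem and one or three tails of the same type, each forming a violating walk with the stem.
\begin{itemize}
\item A spider of class $p$ has one tail, which ends at $p$.
\item A spider of class $(I_1,I_2,I_3)$ has three tails. The $j$-th ends in $I_j$ and misses the other two blocks. Ignoring directions, their union contains a subdivided $K_{1,3}$ that meets the three blocks only at its leaves, and whose branches leave the centre in clockwise order towards $I_1,I_2,I_3$.
\end{itemize}
The last condition only selects one of the two cyclic orders. Indeed, cut each tail at its first vertex in its own block, and take a minimal tree that joins the three cut points.

The start of the stem is the \emph{foot}. The \emph{ends} of a spider are its foot and the last vertices of its tails. A spider avoids $H$ if each of its violating walks does.

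\emph{The tails of any two spiders of the same class share a vertex.} For a vertex class this is clear. For a triple, suppose not, and contract the three blocks. We get a plane subdivision of $K_{2,3}$ whose two vertices of degree three have the same rotation, which is impossible.

Fix a class and a set $T\subseteq A$. A \emph{link} specifies a type and the ends of two spiders of this type and class, possibly equal, with feet in $T$. It joins their feet. It is \emph{alive} for $H$ if both specifications are realized by spiders that avoid $H$. Let $D=O(\log n)$ be the diameter bound for sparse covers. A \emph{chain} is a sequence of between $1$ and $D$ links, each starting where the previous one ends. It is alive if all its links are. There are $n^{O(fD)}$ chains.

\begin{lemma}\label{lem:cross}
For every $\rho\ge1$ there is a set $H$ of size $\rho^2f^2\log^{O(1)}n$ with the following property. If $S\subseteq T$ is nonempty and every pair in $S\times S$ is joined by a chain alive for $H$, then $|S|<|T|/\rho$.
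\end{lemma}
\begin{proof}
Start with $H=\emptyset$. Let $N(a,a')$ count the alive chains from $a$ to $a'$, and put
\[
\Phi=\sum_{a,a'\in T}\ln\bigl(1+N(a,a')\bigr)=O(|T|^2fD\log n).
\]
Suppose that a set $S$ contradicts the property. Draw a random chain by choosing $a,a'\in S$ independently and uniformly, and then a uniform alive chain between them. Put $\eta=1/(576D)$. We claim that adding some set of at most $4fD$ vertices to $H$ kills the random chain with probability at least $\eta$.

The claim implies the lemma. Killing a fraction $\theta$ of $N\ge1$ chains lowers $\ln(1+N)$ by at least $\theta/2$. So $\Phi$ drops by at least $\eta|T|^2/(2\rho^2)$, and the process stops after $O(\rho^2fD^2\log n)$ rounds.

If some vertex is special in a link of the random chain with probability at least $\eta$, adding that vertex proves the claim. Assume that there is no such vertex. Map the six vertices of $K_{3,3}$ independently and uniformly to $S$, and choose a uniform alive chain for each edge $e$. Let $Y_e$ be the union of all failure sets occurring in the chains of the four edges disjoint from $e$. Then $|Y_e|\le4fD$, and $Y_e$ is independent of the chain of $e$.

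A \emph{collision} occurs if an end specified in one chain is special in the chain of a disjoint edge. There are $36$ ordered pairs of disjoint edges, and a chain specifies at most $8D$ ends. So a collision has probability at most $36\cdot8D\eta=1/2$.

Suppose that there is no collision and that the chain of every edge $e$ is alive for $H\cup Y_e$. Choose spiders that witness this. The two heads of a link meet at $x$, so we can draw each edge along the heads of its spiders. The drawings of two disjoint edges meet. Hence there are spiders $s_1,s_2$ on disjoint edges, with scenarios $(F_1,\phi_1)$ and $(F_2,\phi_2)$, whose heads share a vertex $q$. Their tails share a vertex $r$. Moreover, $s_1$ avoids $F_2$ and $s_2$ avoids $F_1$.

Neither $q$ nor $r$ is in $F_1$. Such a vertex would be special for $s_1$ and an end of $s_2$, which is a collision. Likewise neither is in $F_2$. So $s_1$ contains a $q$-to-$r$ walk $\gamma$ in $J-F_2$. It arises from a violating walk by deleting a prefix and a suffix that lie in $J-F_1$, and is therefore still violating. Thus
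\[
d_{J-F_2}(q,r)\le|\gamma|<\phi_1(r)-\phi_1(q)\le d_{J-F_1}(q,r).
\]
The same argument for $s_2$ gives the opposite strict inequality, a contradiction.

So with probability at least $1/2$, some chain is killed by its set $Y_e$. For some fixed $e$ this has probability at least $1/18$. By independence we can fix a value of $Y_e$ that kills the random chain with probability at least $1/18\ge\eta$.
\end{proof}

\subsection{Choosing the Guards}

\begin{proof}[Proof of Lemma~\ref{lem:guards}]
\emph{Construction.}
Let $\rho=2^{\lceil\log^{2/3}n\rceil}$. The classes \emph{of a block} $I$ are the cyclically ordered triples of its children or, if $I$ is a single vertex, that vertex. There are at most $\sigma^3$ of them.

For each block $I$ we build a tree of guards $(T,I,H)$, with $T=A$ at the root. Given $T$, let $H$ be the union of the sets of Lemma~\ref{lem:cross} over the classes of $I$. For each class, consider the graph whose vertices are the feet in $T$ of spiders avoiding $H$, and whose edges are the alive links. Every vertex has a loop. Take a sparse cover of this graph, and create one child for each cluster, with the cluster in place of $T$.

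By Lemma~\ref{lem:cross}, clusters have size less than $|T|/\rho$. So the tree has $d=O(\log^{1/3}n)$ levels, and a vertex of $A$ belongs to $(\sigma^3\log n)^{O(d)}=\lambda^{O(1)}$ of its sets $T$. A vertex of $C$ lies in at most $t+1$ blocks, which proves (i).

\emph{Selecting a cover.}
Fix a scenario and an order, and treat its at most $f^2$ types separately. Fix a type, and consider a guard $(T,I,H)$. For $a\in T$, let $\alpha(a)$ be the minimum of $\phi(a)+|\text{stem}|$ over the stems from $a$ with no vertex in $H$ after the first. Call $a$ \emph{wide} if it is the foot of a spider of our type, and of a class of $I$, that avoids $H$. Call it \emph{narrow} otherwise.

Take a wide vertex with largest $\alpha$, and a spider for it. By~\eqref{eq:split}, the same tails work for every wide vertex. So the wide vertices are pairwise adjacent in the graph of one class, and a single child of the guard contains them all.

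Let $a^*$ be a narrow vertex with smallest $\alpha$, if there is one. Call a tail \emph{usable} if it completes a stem from $a^*$ to a violating walk that avoids $H$. By~\eqref{eq:split}, a tail that does this for any narrow vertex is usable. A child $I'$ of $I$ is \emph{exposed} by the guard if some usable tail ends in $I'$ and misses the earlier siblings of $I'$.

To \emph{process} a block, start at the root of its tree of guards, and move to a child containing all wide vertices for as long as wide vertices exist. Add the at most $d$ visited guards to the cover, and process every block that they expose. We begin by processing $C$.

\emph{Correctness.}
Let $\gamma$ be a violating walk of our type from $a\in A$ to $p$ that avoids the vertices preceding $p$. Suppose that it also avoids the hubs of all selected guards watching $(a,p)$. Let $I\ni p$ be a processed block. Following its visited guards, we reach one that contains $a$ as a narrow vertex, and $\gamma$ avoids its hubs. If $I=\{p\}$, then $\gamma$ is itself a spider, so $a$ is wide, a contradiction. Otherwise the tail of $\gamma$ is usable, and it exposes the child of $I$ that contains $p$. By induction we reach $I=\{p\}$.

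\emph{Size.}
We use a backwards analysis, as for least-element lists~\cite{Coh}. The guards visited for a block, and their usable tails, do not depend on the order. Fix one such guard, and condition on the set of the $j$ earliest children of $I$. At most two of these children contain the end of a usable tail that misses the other $j-1$, since three would make $a^*$ wide. So the $j$-th child is exposed with probability at most $2/j$.

A processed block therefore exposes $O(d\log\sigma)$ children in expectation. The permutations of different blocks are independent, so the expected number of processed blocks is $O(d\log\sigma)^{t+1}=\lambda^{O(1)}$. This proves (ii).
\end{proof}

For $a\in A$ and a block $I$, let $H(a,I)$ be the union of the hub sets of the guards $(T,I',H)$ with $a\in T$ and $I'\supseteq I$. By (i), it has size $L^{O(1)}$.

\section{Probing Replacement Paths}\label{sec:probe}

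Fix the orders of all cuts. Choose a face $\rep(X)$ in every major piece $X$. For each cell $X'$ of $X$, store in a search tree a dual path inside $X$ from $\rep(X')$ to $\rep(X)$. This takes $O(\beta mn)$ space. Concatenating these paths gives, for every face $g\in X$, a fixed dual walk from $g$ to $\rep(X)$. It crosses only edges inner to $X$.

For an edge set $\gamma$, let $\pty(\gamma,g,X)$ be the parity of the number of times this walk crosses $\gamma$. It is additive modulo $2$ in $\gamma$, and for a single edge it can be computed in $O(m\log n)$ time. If $\gamma$ is a cycle, the parity tells whether $\gamma$ separates $g$ from $\rep(X)$.

Let $\gamma$ be a path in a region of $Q$. A \emph{probe} asks either whether a given vertex is on $\gamma$, or for $\pty(\gamma,g,X)$, where $X$ is a cell of $Q$ and $g\in X$.

\begin{lemma}\label{lem:probe}
There is shared data of size $n\beta^{O(1)}L^{O(m)}$ such that every $f$-path of every region has a \emph{descriptor} of size $\beta L^{O(m)}$ that answers probes in $L^{O(m)}$ time.
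\end{lemma}
\begin{proof}
We use induction over the $O(m)$ major levels. Leaves have no interior vertices and no inner edges. Consider a non-leaf piece $Q$. Suppose that for each cell $X$, the $f$-paths of $\inr(X)$ have descriptors of size $S\ge\beta$ and probe time $q$. After adding one bit per cell of $X$, such a descriptor also yields $\pty(\cdot,g,X)$. We construct descriptors for $Q$ with size $L^{O(1)}S$ and probe time $L^{O(1)}q$, using shared data of size $|B_Q|^2\beta L^{O(1)}S$. With~\eqref{eq:sum}, this proves the lemma.

Let $\gamma$ be a shortest path in $G[U_I]-F$, where $U_I$ is a region of $Q$ and $|F|\le f$. Let $\phi$ be the distance from its first vertex in this graph, capped at $M$.

\emph{An explicit representation.}
We first achieve probe time $L^{O(1)}q$ with size $(\ell+1)L^{O(1)}S$, where $\ell$ is the number of terminals on $\gamma$. This adapts the point location of~\cite{GMWW} and the chords of~\cite{LP}.

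Store the terminals on $\gamma$, and cut $\gamma$ at all of them. Up to one edge, the parts before the first and after the last terminal are $f$-paths of interiors of cells, so they have descriptors. The same holds for all of $\gamma$ if $\ell=0$. A remaining part is either an edge inner to no cell, which we can ignore, or a \emph{hop} of one cell $X$. A hop has its ends in $\partial X$, its internal vertices in $\inr(X)$, and all edges inner to $X$. We treat each cell that has hops separately.

Grow a shortest-path forest from $\partial X$, using only arcs that enter a vertex of $\inr(X)$. A source $a$ starts with value $\phi(a)$ if it is on $\gamma$, and with $M$ otherwise. Leaving a vertex of $F$ costs an extra $M$. By (R1) and uniqueness, the forest contains every hop except for its last edge. Add a spanning forest of $V\setminus\inr(X)$ with at most $h$ trees and no edge inner to $X$. Add fewer than $h$ \emph{connectors} to obtain a spanning tree of $G$.

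For an edge $e$, let $\langle e\rangle$ consist of $e$ and the shortest-path-forest paths from $\partial X$ to those of its ends that lie in $\inr(X)$. Cutting at $F$ expresses $\langle e\rangle$ by $O(f)$ edges and $f$-paths of $\inr(X)$, so it can be stored and probed. Each hop equals $\langle e\rangle$ for its last edge $e$. Modulo $2$, and up to edges not inner to $X$, the fundamental cycle of a non-tree edge $e$ is $\langle e\rangle$ plus a sum of terms $\langle c\rangle$ for connectors $c$.

The duals of the non-tree edges form a tree of maximum degree three on the faces. Mark in it the last edges of hops, other than connectors. Recursively cut this tree at an edge that leaves at most two thirds of the marked edges on each side, until no part contains a marked edge. This gives a decision tree of depth $O(\log n)$ and size linear in the number of hops. Store $\langle e\rangle$ for all cutting edges and connectors, and record which connectors occur in each of these fundamental cycles. We can then follow a face $g\in X$ down the decision tree, since each test asks for its side of a fundamental cycle.

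The sum of all hops equals the sum of the fundamental cycles of the marked edges, plus some terms $\langle c\rangle$, up to edges not inner to $X$. The parity of those cycles is constant on each final part, and we store it. The terms $\langle c\rangle$ are probed directly. This answers parity probes.

For membership, note that $\gamma$ meets each stored forest path in a prefix. Store these prefixes too. Given $x\in\inr(X)$, locate a face $g$ at $x$, and test the prefixes that belong to the visited cutting edges and to the connectors. Suppose that $x$ is on a hop with last edge $e$ and all tests fail. Then neither $x$ nor any of its descendants in the shortest-path forest is on the corresponding forest paths. So $e$ is marked, and the part of the hop from $x$ to the start of $e$ misses every tested cycle. Hence $e$ stays in the same part as $g$ until the end, a contradiction.

\emph{Sharing long subpaths.}
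We use random ranks, as in~\cite{BK}. Give each terminal rank at least $i$ with probability $2^{-i}$, for $0\le i\le\lceil\log n\rceil$. There are $n^{O(f)}$ paths to consider, so we can fix ranks with two properties. First, $\sum_a2^{\rk(a)}=O(|B_Q|\log n)$. Second, every $f$-path of a region of $Q$ with at least $L2^i$ terminals contains one of rank at least $i$.

Let $I'$ be a block of a cut of $Q$, or a whole cut of a descendant of $Q$ strictly above its cells. Apply Lemma~\ref{lem:guards} in both directions to the graph $G[U_{I'}]$, the path $I'$ and the set $B_Q$. The scenarios are all pairs $(F,\phi)$ that arise as above from regions of $Q$ containing $U_{I'}$. Draw $O(f\log n)$ \emph{auxiliary} random orders of $I'$. By Markov's inequality and a union bound, we can fix them so that every scenario has a cover of size $L^{O(1)}$, in both directions, under one of them.

Return to $\gamma$. Call the following blocks \emph{relevant}: $I$ itself, the later siblings of $I$ and of its ancestors, the subsequent cuts of $Q$, and the cuts of proper descendants of $Q$ strictly above its cells. Their regions are contained in $U_I$. By (R3), every subpath of $\gamma$ that contains a terminal lies in $U_{I'}$ and meets $I'$ for some relevant $I'$.

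Only $O(\sigma t+fh^2)$ relevant blocks have a vertex of $F$ in their region. For each of them choose a good auxiliary order and its covers. For the others no walk is violating, so we take any auxiliary order and empty covers. Let $W$ be the set of all hubs in these covers. It has size $L^{O(1)}$.

Cut $\gamma$ at $W$. In each segment, represent explicitly the parts before the first and after the last terminal, or the whole segment if it has no terminal. Cut what remains at the terminals whose rank is a strict record when read from the start or from the end. This gives $O(\log n)$ parts per segment. A part from $a$ to $b$ has no internal terminal of rank above $i=\min\{\rk(a),\rk(b)\}$, so it has $O(L2^i)$ terminals.

Take a relevant block $I'$ for such a part. Split the part at its earliest vertex $p\in I'$ in the chosen auxiliary order. Consider the half from $a$ to $p$; the other is symmetric. It has length $\phi(p)-\phi(a)$ and avoids $W$. Cut it at the vertices of $H=H(a,\{p\})$. Each fragment is shortest among the walks in $G[U_{I'}]$ that have the same ends and avoid both $H$ and the vertices of $I'$ preceding $p$. Otherwise, replacing the fragment would give a violating $a$-to-$p$ walk that avoids $W\cap H$, contrary to the cover property.

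By (T), a fragment is therefore determined by $I'$, the auxiliary order, the direction, the pair $(a,p)$, and its two ends in $H\cup\{a,p\}$. The shared data consists of explicit representations of all fragments that arise for any $\gamma$. For fixed $a$ there are at most $|B_Q|\beta L^{O(1)}$ of them, each with $O(L2^{\rk(a)})$ terminals. Summing over $a$ gives the claimed size. The descriptor of $\gamma$ consists of $L^{O(1)}$ pointers to fragments and $L^{O(1)}$ explicit parts with at most one terminal each.
\end{proof}

\section{Voronoi Diagrams with Failures}\label{sec:vor}

Let $U$ be a region of $Q$. Let $Z\subseteq U$ be a set of \emph{sites}, where each site $z$ has a weight $\omega(z)$ that is the length of some path. A \emph{request} is a pair $(v,F)$ with $|F|\le f$ such that some site reaches $v$ in $G[U]-F$. Its \emph{winner} is the site $z\notin F$ that minimizes $\omega(z)+d_{G[U]-F}(z,v)$. Throughout this section, ties between sites are broken by a lower-order perturbation of $\omega$.

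\begin{lemma}\label{lem:vor}
Given the shared data of Lemma~\ref{lem:probe} for a parameter $L^{O(1)}$ in place of $f$, there is a structure of size $|Z|\beta L^{O(m)}$ that, on any request, lists $L^{O(1)}$ sites including the winner in $L^{O(m)}$ time.
\end{lemma}

The proof uses random sampling with conflict lists~\cite{Cla}. Troublesome sites are set aside in a smaller subproblem, as in~\cite{Cha}.

\begin{proof}
For any set of requests we build a tree that succeeds on at least half of them. Repeating this on the remaining requests gives $O(f\log n)$ trees, and we search them all.

If $U\ne V$, choose in each component of $G[U]$ a vertex with a neighbour outside $U$, and place there a \emph{dummy} site of weight $M$. Let $\delta_H(z,p)$ be $\omega(z)$ plus the $z$-to-$p$ distance in $G[U]$ when leaving a vertex of $H$ costs a penalty of $M$. For a set $R$ of sites, let $\delta_H(R,p)=\min_{z\in R}\delta_H(z,p)$. Let $s=L^c$ for a large constant $c$.

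\emph{Preprocessing.}
A node has a set $Z'$ of sites and a set $H$ of vertices. Its requests are those with winner in $Z'$. At the root, $Z'=Z$. Nodes without requests are omitted. If $|Z'|\le s$, the node is a leaf and its \emph{list} is $Z'$.

Otherwise, let $R$ consist of $s$ random sites of $Z'$ and the dummies. Let $H$ consist of the parent's set, the failure sets of $s$ independent random requests of the node, and the at most $s$ vertices that fail in at least a fraction $f/s$ of its requests. The list of the node contains, for each $p\in H$ that $Z'$ can reach, the site of $Z'$ minimizing $\delta_H(\cdot,p)$.

A site $z\in Z'$ \emph{conflicts} with $p$ if $\delta_H(z,p)\le\delta_H(R,p)$. We can fix the samples so that for all $p\in U$:
\begin{enumerate}[(a)]
\item only a fraction $O(\log n/s)$ of $Z'$ conflicts with $p$;
\item only a fraction $O(\log n/s)$ of the requests $(v,F)$ have $\delta_F(R,p)>\delta_H(R,p)$.
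\end{enumerate}
For (a), fix $H$ and sort the sites by $\delta_H(\cdot,p)$. With high probability $R$ hits the first $O(\log n/s)$ fraction. For (b), fix $R$, sort the requests by decreasing $\delta_F(R,p)$, and use that $H$ contains the sampled failure sets.

Take a shortest-path forest of $U$ for $\delta_H(R,\cdot)$. Let $\mu(p)$ be the fraction of requests with $p\in F\setminus H$. Then $\mu(p)<f/s$ and $\sum_p\mu(p)\le f$. Going bottom-up, delete the edge above a vertex whenever the subtree still attached at that vertex has $\mu$-weight at least $f/s$. There are at most $s$ deletions, and every remaining directed path has $\mu$-weight at most $2f/s$. Add the forest of (R2), and attach each dummy root to a neighbour outside $U$. The result spans $V$ and has $O(s)$ trees.

Assign each site of $Z'$ to an incident face, and weight the faces accordingly. Apply Lemma~\ref{lem:bond} to the dual of $G$ without the forest edges. We obtain a simple cycle $\Sigma$ with $O(\sqrt s)$ non-forest edges and at most $9/10$ of the sites on each side. The vertices of $\Sigma$ in $U$ are covered by $O(\sqrt s)$ subpaths of $\Sigma$ that are directed paths of the remaining shortest-path forest. We call them \emph{walls}.

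A site that conflicts with a vertex of a wall also conflicts with its last vertex. By (a), at most $|Z'|/\lambda$ sites conflict with a wall vertex. They form the \emph{conflict child}. The other sites form two \emph{side children}, according to the sides of their faces. The tree has $O(|Z|)$ branching nodes and depth $O(\log n)$, so $|H|=L^{O(1)}$.

Cutting at $H$ expresses each wall by $L^{O(1)}$ edges and $|H|$-paths of $U$. Apart from the walls, only $O(\sqrt s)$ edges of $\Sigma$ are inner to a cell of $Q$. We store these edges, descriptors for these paths, and the side of $\rep(X)$ for each cell $X$. This determines the side of any face of $Q$ in $L^{O(m)}$ time.

\emph{Query.}
For each $x\in(F\cup\{v\})\cap U$, search the tree from the root. At each node, continue to the conflict child and to the side child on the side of a face at $x$. Output the lists of all visited nodes and of their children. A branch has at most $\log_\lambda n$ conflict steps. So one search visits $O(\log n)^{1+\log_\lambda n}\le\lambda$ nodes, and the size and time bounds follow.

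\emph{Correctness.}
Call a request \emph{good} at a node if the walls miss $F\setminus H$ and the first vertex $p$ of each wall satisfies $\delta_F(R,p)\le\delta_H(R,p)$. Only a fraction $O((f+\log n)/\sqrt s)$ of the node's requests are not good. So at least half of all requests are good at every internal node that contains their winner. Fix such a request, with winner $z$ and winning path $\pi$. Put $\psi=\delta_F(Z,\cdot)$.

Along a wall, every penalty for $F$ is also a penalty for $H$. So $\delta_F(R,p)\le\delta_H(R,p)$ at every wall vertex $p$. This has the following consequence at each internal node containing $z$.
\begin{quote}
$(*)$ Let $\gamma$ be a path in $G[U]$ from a site $z'$ of a side child to a vertex $p$. If $\gamma$ pays no penalty for $H$ and $\omega(z')+|\gamma|\le\psi(p)$, then $p\notin\Sigma$.
\end{quote}
Otherwise $M>\omega(z')+|\gamma|>\delta_H(R,p)\ge\delta_F(R,p)$. The last value is then attained by a real site, so it is at least $\psi(p)$, a contradiction.

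Consider the highest node whose list contains $z$. If it is the root, we are done. Otherwise let $\nu$ be its parent, with sets $Z'$ and $H$. It suffices to show that some search visits $\nu$. We define a vertex $x$ and a connected set $\Lambda$ containing both $x$ and $z$.

If $\pi$ misses $H$, let $x=v$ and $\Lambda=\pi$. Otherwise let $p$ be the first vertex of $\pi$ in $H$. Since $z$ is not on the list of $\nu$, some $z'\in Z'$ has a path $\gamma$ to $p$ that pays no penalty for $H$ and satisfies $\omega(z')+|\gamma|<\psi(p)$. This path must leave a vertex of $F$. Let $x$ be the last such vertex, so $x\in F\setminus H$. Let $\Lambda=\pi[z,p]\cup\gamma[x,p]$. Every vertex $p'$ after $x$ on $\gamma$ satisfies $\omega(z')+|\gamma[z',p']|<\psi(p')$.

Now take a proper ancestor of $\nu$ at which the branch to $\nu$ enters a side child. That child contains $Z'$, and the ancestor's vertex set is contained in $H$. By $(*)$, and by goodness when $x\in F$, the set $\Lambda$ misses the ancestor's cycle. So all faces at $x$ and at $z$ are on the same side. Hence the search for $x$ reaches $\nu$.
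\end{proof}

\section{The Oracle}\label{sec:oracle}

Everything in this section is built both for $G$ and for its reverse, with the same pieces and orders.

\paragraph{Guards and copies.}
For a vertex $u$ and a set $F$ with $|F|\le k$, let $\phi_{u,F}$ be the distance from $u$ in $G-F$, capped at $M$. The \emph{cycles of} a non-leaf piece $Q$ are its cuts and its boundary cycles. Apply Lemma~\ref{lem:guards} to each of them, with $J=G$, $A=B_Q$, parameter $k$, and the scenarios $(F,\phi_{u,F})$.

A piece is \emph{dirty} if its interior meets $F$. There are $O(kh)$ dirty pieces. The \emph{total cover} of $(u,F)$ is the union of the covers for all cycles of dirty pieces, in both directions. Under random orders its expected size is $K^{O(1)}$. Let $\kappa=K^{O(1)}$ be twice this bound.

The oracle has $O(k\log n)$ copies, with independent random orders. With high probability, every pair $(u,F)$ has a total cover of size at most $\kappa$ in some copy. The orders are drawn independently of the perturbation, so we can fix both in such a way that (T) holds as well. We now describe one copy.

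\paragraph{Legs.}
A query maintains a set $W$ of size at most $f=K^{O(1)}$, a bound that we determine below. A guard $(T,I,H)$ is \emph{open} if $H\subseteq W$ and $I$ meets $W$.

A forward \emph{leg} is a walk from $y\in B_Q$ to a vertex $p$ on a cycle of $Q$, with all internal vertices in $\inr(Q)$. It must avoid the vertices preceding $p$, and the hubs of all open guards that watch $(y,p)$. Backward legs are symmetric.

Call a block \emph{final} if it misses $W$ or is a single vertex. If $p$ lies in a final block $I'$, then every block that contains $p$ and meets $W$ contains $I'$. So a walk that avoids $W\cap H(y,I')$ satisfies the condition on open guards.

\paragraph{Gates.}
A \emph{gate} of $Q$ is a triple $(I,U^-,U^+)$ of one of two kinds:
\begin{itemize}
\item an \emph{exit} $(C,\inr(Q),V)$, where $C$ is a boundary cycle of $Q$;
\item an \emph{entry} $(I,U_I\setminus I,U_I)$, where $I$ is a major block of a cut of $Q$.
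\end{itemize}
Consider a gate, a terminal $y\in B_Q\setminus I$, and a block $I'\subseteq I$. Put $H=H(y,I')\cap U^-$. For all $a\in H\cup\{y\}$ and $b\in H\cup I'$, store the length of the shortest $a$-to-$b$ path with internal vertices in $U^-\setminus H$. We call these paths \emph{elementary}. For each $a$, store the structure of Lemma~\ref{lem:vor} for the region $U^+$. Its sites are the vertices of $I'\cap U^+$ reached by an elementary path from $a$, and its weights are the lengths of these paths.

\begin{lemma}\label{lem:step}
Given a gate, $y\in B_Q\setminus I$, $y'\in U^+$ and $W$, we can list in $K^{O(m)}$ time $K^{O(1)}$ legs from $y$ to vertices of $I\cap U^+$ outside $W\setminus\{y'\}$, with the following property. Let $\pi$ be a $y$-to-$y'$ path in $G[U^+]$ that avoids $W$. Suppose that a prefix of $\pi$ ends on $I$ and has its internal vertices in $U^-$. Then some listed leg $\gamma$, ending at a vertex $z$, satisfies $|\gamma|+d_{U^+}(z,y',W)\le|\pi|$.
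\end{lemma}
\begin{proof}
Partition $I$ into its maximal final blocks. There are at most $1+|W|\sigma t$ of them. For each such block $I'$ and each $a\in H\cup\{y\}$, make the request $(y',W\setminus\{y'\})$. For each returned site $z\notin W\setminus\{y'\}$, list the shortest $y$-to-$z$ path with internal vertices in $U^-\setminus(W\cap H)$, if there is one. It is a leg, and we find it by running Dijkstra's algorithm on the elementary paths among $H\cup\{y,z\}$.

Let the prefix of $\pi$ end at $z_0\in I'$, and let $a$ be its last vertex in $H\cup\{y\}$ before $z_0$. In the structure for $a$, the site $z_0$ has value at most $|\pi[a,y']|$, and hence so does the winner $z$. The leg listed for $z$ is no longer than $\pi[y,a]$ followed by the elementary path from $a$ to $z$.
\end{proof}

\paragraph{Crossings.}
Let $I$ be a major block of a cut. Let $I'$ be a block from $I$ down to the next major blocks, inclusive, and let $y,y'\in I\cap U_{I'}$. Let $H$ be the union of the forward set $H(y,I')$ and the backward set $H(y',I')$.

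For all $a,b\in H\cup\{y,y'\}$, consider the shortest $a$-to-$b$ walk in $G[U_{I'}]$ that avoids $H$, and the shortest such walk that also meets $I'$. These walks are called elementary too. Store their lengths and their earliest vertices in $I'$.

Suppose that $I'$ misses $W$. The \emph{crossing} for $(y,y',I')$ is the shortest $y$-to-$y'$ walk in $G[U_{I'}]$ that meets $I'$ and avoids $W\cap H$. We compute it from the elementary walks in $K^{O(1)}$ time, using one extra bit to record whether $I'$ has been met. Its earliest vertex in $I'$ splits it into a forward leg and a backward leg.

\begin{lemma}\label{lem:route}
Given $W$ and $w,w'\in W$, we can in $K^{O(m)}$ time either report that $d_V(w,w',W)=\infty$ or find a \emph{route}. A route is a $w$-to-$w'$ walk of length at most $d_V(w,w',W)$, made of $O(m)$ legs whose ends lie outside $W\setminus\{w,w'\}$.
\end{lemma}
\begin{proof}
We grow a walk forwards from $w$ to a vertex $y$, and backwards from $w'$ to a vertex $y'$. We also maintain a region $U$, with the invariant
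\[
(\text{length of the legs so far})+d_U(y,y',W)\le d_V(w,w',W).
\]
Initially $(y,y',U)=(w,w',V)$, and we stop if $y=y'$. Assuming that the right side is finite, we describe $O(m)$ choices, each among $K^{O(1)}$ options, that preserve the invariant and complete the walk. The algorithm tries all sequences of choices and returns the shortest completed walk. Below, $\pi$ is the path that currently attains $d_U(y,y',W)$.

\emph{Climbing through pieces.}
Keep major pieces $X,X'$ with $y\in\partial X$ and $y'\in\partial X'$, starting with single faces. Let $P,P'$ be the major pieces of which they are cells. Suppose that $\pi$ meets $\partial P$. If $y\notin\partial P$, apply Lemma~\ref{lem:step} to an exit containing the first vertex of $\pi$ on $\partial P$; this moves $y$ to $\partial P$. Then replace $X$ by $P$. Proceed symmetrically if $\pi$ meets $\partial P'$.

After $O(m)$ steps, $\pi$ lies in $\inr(P)\cap\inr(P')$, so $P$ and $P'$ are nested. They are equal, because a terminal is not interior to a cell. Let $Q$ be the deepest piece with $\pi\subseteq\inr(Q)$. It lies strictly above the cells of $P$, and $y,y'\in B_Q$. By (R3), $\pi$ meets a cut of $Q$. Let $I$ be the first such cut, so $\pi\subseteq U_I$.

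\emph{Descending through blocks.}
We now have a major block $I$ such that $\pi$ lies in $U_I$ and meets $I$. Set $U=U_I$. Apply Lemma~\ref{lem:step} to the entry of $I$, first forwards if $y\notin I$ and then backwards if $y'\notin I$. Afterwards $y,y'\in I$. If $I$ is a single vertex, we are done.

Otherwise let $p$ be the earliest vertex in $I$ of the new path $\pi$. Descend from $I$ towards $p$, and stop at the first block $I'$ that misses $W$ or is a major block other than $I$. Then $\pi$ lies in $U_{I'}$ and meets $I'$. There are only $K^{O(1)}$ options for $I'$, since it is $I$ or a child of a block that meets $W$. If $I'$ misses $W$, the crossing for $(y,y',I')$ is no longer than $\pi$ and completes the walk. Otherwise repeat with $I'$ in place of $I$. This happens $O(m)$ times.
\end{proof}

\paragraph{Testing a route.}
For every elementary walk that is a $k$-path of $V$, store a descriptor from Lemma~\ref{lem:probe}. A route is \emph{clean} if each of its elementary walks is a $k$-path of $V$ and misses $F$. Membership probes test this in $K^{O(m)}$ time.

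\paragraph{Query.}
Given $(u,v,F)$ with $u,v\notin F$, try the copies in turn. In each copy, set $W=F\cup\{u,v\}$ and perform at most $\kappa+1$ rounds.
\begin{enumerate}
\item Apply Lemma~\ref{lem:route} to all pairs in $W\setminus F$. Let $\Gamma$ be the graph on $W\setminus F$ whose arcs are the routes found.
\item Find a shortest $u$-to-$v$ path in $\Gamma$. If there is none, return $\infty$. If all its routes are clean, return its length.
\item Otherwise take its first route that is not clean. For each forward leg of this route, from $y$ to $p$, add $p$ and $H(y,\{p\})$ to $W$. Treat backward legs symmetrically.
\end{enumerate}
A round adds $K^{O(1)}$ vertices. This gives the bound $f=K^{O(1)}$ on $|W|$, which depends only on Lemma~\ref{lem:guards} with parameter $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Query correctness.}
Cut a shortest path of $G-F$ at the vertices of $W$. Each part avoids $W$, so by Lemma~\ref{lem:route}, distances in $\Gamma$ are at most distances in $G-F$. Clean routes are walks in $G-F$. Hence any answer returned is correct.

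\emph{Number of rounds.}
Consider a copy in which the total cover of $(u,F)$ has size at most $\kappa$, and put $\phi=\phi_{u,F}$. Let $\gamma$ be the route chosen in step 3, from $w$ to $w'$. The routes before it are clean, so their total length is $\phi(w)$. Therefore $\phi(w)+|\gamma|\le\phi(w')$.

This inequality is strict. If $w'$ is unreachable in $G-F$, this follows from the choice of $M$. Otherwise, equality and (T) would imply that the shortest $u$-to-$w$ path in $G-F$, followed by $\gamma$, is the shortest $u$-to-$w'$ path in $G-F$. Then $\gamma$ would be clean.

The ends of the legs of $\gamma$ are not in $F$, so one of the legs is violating. By symmetry, suppose that it is a forward leg from $y$ to $p$. It has an internal vertex in $F$, so its piece is dirty. Thus some guard of the total cover watches $(y,p)$ and has a hub internal to the leg. By the definition of a leg, this guard is not open. Step 3 opens it, and it stays open. So this copy answers within $\kappa+1$ rounds.

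\emph{Query time.}
There are $K^{O(1)}$ copies, rounds and pairs, and each pair takes $K^{O(m)}$ time.

\emph{Space.}
A piece $Q$ has $O(h)$ cycles, all contained in $B_Q$, and each vertex of a cycle is in at most $t+1$ blocks. So the gates of $Q$ have $|B_Q|^2K^{O(1)}$ elementary paths and sites in total. Its crossings have $|B_Q|^2\beta K^{O(1)}$ elementary walks. Each of these objects costs $\beta K^{O(m)}$ space, by Lemmas~\ref{lem:probe} and~\ref{lem:vor}. Summing by~\eqref{eq:sum}, and adding the shared data and all copies, gives $n\beta^{O(1)}K^{O(m)}=n^{1+O(1/m)}K^{O(m)}$.
\end{proof}

\section{Final Remarks}

The strongest statement one could hope for is space $n^{1+o(1)}$ and query time $k\cdot n^{o(1)}$ for all $k$. We obtain it for $k=n^{o(1)}$ only. For larger $k$, our exponent of $k$ grows as the space approaches linear, and once $k$ is a sufficiently large power of $n$ the $\tilde O(\sqrt{kn})$ query time of~\cite{CMT} is better. The loss comes from Lemmas~\ref{lem:probe} and~\ref{lem:route}, which branch at every level. The number of hubs and rounds is already a fixed polynomial in $K$.

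Our construction enumerates failure sets of size $K^{O(1)}$. Unlike the preprocessing of~\cite{CMT}, it is not polynomial even for constant $k$. We leave an efficient construction open.

\begin{thebibliography}{99}
\small
\bibitem{AP} B.~Awerbuch and D.~Peleg. Sparse partitions. FOCS 1990.
\bibitem{BCGMW} A.~Bar-Natan, P.~Charalampopoulos, P.~Gawrychowski, S.~Mozes and O.~Weimann. Fault-tolerant distance labeling for planar graphs. SIROCCO 2021.
\bibitem{BLM} S.~Baswana, U.~Lath and A.~S.~Mehta. Single source distance oracle for planar digraphs avoiding a failed node or link. SODA 2012.
\bibitem{BK} A.~Bernstein and D.~Karger. A nearly optimal oracle for avoiding failed vertices and edges. STOC 2009.
\bibitem{BCGMW2} I.~Boneh, S.~Chechik, S.~Golan, S.~Mozes and O.~Weimann. \~Optimal fault-tolerant labeling for reachability and approximate distances in directed planar graphs. arXiv:2503.18474.
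\bibitem{BS} J.~van den Brand and T.~Saranurak. Sensitive distance and reachability oracles for large batch updates. FOCS 2019.
\bibitem{Cha} T.~M.~Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. J.~ACM, 2010.
\bibitem{CGMW} P.~Charalampopoulos, P.~Gawrychowski, S.~Mozes and O.~Weimann. Almost optimal distance oracles for planar graphs. STOC 2019.
\bibitem{CMT} P.~Charalampopoulos, S.~Mozes and B.~Tebeka. Exact distance oracles for planar graphs with failing vertices. arXiv:1807.05968. Preliminary version in SODA 2019.
\bibitem{Cla} K.~L.~Clarkson. New applications of random sampling in computational geometry. Discrete Comput.\ Geom., 1987.
\bibitem{Coh} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. J.~Comput.\ Syst.\ Sci., 1997.
\bibitem{CDW} V.~Cohen-Addad, S.~Dahlgaard and C.~Wulff-Nilsen. Fast and compact exact distance oracle for planar graphs. FOCS 2017.
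\bibitem{DTCR} C.~Demetrescu, M.~Thorup, R.~A.~Chowdhury and V.~Ramachandran. Oracles for distances avoiding a failed node or link. SIAM J.~Comput., 2008.
\bibitem{DG} D.~Dey and M.~Gupta. Nearly optimal fault tolerant distance oracle. STOC 2024.
\bibitem{DP} R.~Duan and S.~Pettie. Dual-failure distance and connectivity oracles. SODA 2009.
\bibitem{DR} R.~Duan and H.~Ren. Maintaining exact distances under multiple edge failures. STOC 2022. arXiv:2111.03360.
\bibitem{GMWW} P.~Gawrychowski, S.~Mozes, O.~Weimann and C.~Wulff-Nilsen. Better tradeoffs for exact distance oracles in planar graphs. SODA 2018.
\bibitem{HLRS} B.~Haeupler, Y.~Long, A.~Roeyskoe and T.~Saranurak. A constant-approximation distance labeling scheme under polynomially many edge failures. arXiv:2604.01829.
\bibitem{IKP} G.~F.~Italiano, A.~Karczmarz and N.~Parotsidis. Planar reachability under single vertex or edge failures. SODA 2021.
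\bibitem{vK} E.~R.~van Kampen. Komplexe in euklidischen R\"aumen. Abh.\ Math.\ Sem.\ Univ.\ Hamburg, 1933.
\bibitem{LP} Y.~Long and S.~Pettie. Planar distance oracles with better time-space tradeoffs. SODA 2021.
\bibitem{Mat} J.~Matou\v{s}ek. Near-optimal separators in string graphs. Combin.\ Probab.\ Comput., 2014.
\bibitem{Mil} G.~L.~Miller. Finding small simple cycle separators for 2-connected planar graphs. J.~Comput.\ Syst.\ Sci., 1986.
\bibitem{MP} S.~Mozes and D.~Prigan. Distances in planar graphs are almost for free! arXiv:2603.26313.
\bibitem{MVV} K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani. Matching is as easy as matrix inversion. Combinatorica, 1987.
\bibitem{Tut} W.~T.~Tutte. Toward a theory of crossing numbers. J.~Combin.\ Theory, 1970.
\end{thebibliography}

\end{document}
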